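\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,eucal}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rel}{\mathsf{RelCat}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Cati}{\mathcal{C}\mathsf{at}_{\infty}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathcal{E}}
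\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\CRig}{CRig}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Relative Categories Model Algebraic Structures on $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N55, 18N60, 18C10, 18M60, 19D23, 55P43}

\begin{abstract}
We prove that strict algebras in relative categories over an operad $O$ model $O$-monoidal $\infty$-categories if and only if the symmetric groups act freely on $O$. The method is not limited to operads. It shows that bipermutative relative categories model commutative semiring $\infty$-categories, that bipermutative categories model connective $E_\infty$-ring spectra, and that the models of every Lawvere $\infty$-theory in $\infty$-categories are presented by strict algebras in relative categories. We also answer a question of Arakawa: Not every monoidal $\infty$-category is a localization of a monoidal relative poset, and the only obstruction is the unit.
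\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \textbf{relative category} $C$ is a category with a subcategory of \textbf{weak equivalences} containing the isomorphisms. Inverting the weak equivalences produces an $\infty$-category $LC$, and a functor that becomes an equivalence under $L$ is called a \textbf{DK-equivalence}. Barwick and Kan \cite{BK12} showed that no information is lost or gained in this way: $L$ induces an equivalence $\Rel[\DK^{-1}]\simeq\Cati$. Arakawa \cite{Ara25}, adapting the work of Thomason \cite{Tho95} and Mandell \cite{Man10} on connective spectra, proved the same for monoidal and for symmetric monoidal relative categories. His theorem has since been used to compare monoidal model categories with presentably monoidal $\infty$-categories \cite{Ara26}, and there is a companion result in which $\infty$-operads are presented by inverting unary operations \cite{ACP25}.

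Since $L$ preserves finite products, it transports any structure defined by operations and equations. Which of these structures satisfy an analog of Arakawa's theorem? For operads we give a complete answer.

\begin{thm}[Theorem \ref{thm:operad}]\label{intro:operad}
Let $O$ be a colored operad in relative categories. The functor
\[
\Alg_O(\Rel)[\DK^{-1}]\to\Alg_{LO}(\Cati)
\]
is an equivalence of $\infty$-categories if and only if the symmetric groups act freely on $O$. If they do not, it is not even essentially surjective.
\end{thm}

The associative and Barratt--Eccles operads give back the two cases of \cite{Ara25}. Among the new cases, braided monoidal relative categories model $E_2$-monoidal $\infty$-categories, and $n$-fold monoidal relative categories model $E_n$-monoidal $\infty$-categories. The closest earlier result is due to Fiedorowicz, Stelzer, and Vogt \cite{FSV13,FSV16}. They proved the ``if'' part with spaces in place of $\infty$-categories, for one-colored operads and at the level of homotopy categories.

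A distributive law repeats a variable, so it is not governed by an operad. Our method applies nevertheless, and yields multiplicative versions of the theorems of Arakawa, Thomason, and Mandell.

\begin{thm}[Theorem \ref{thm:rig}]\label{intro:rig}
The $\infty$-category of commutative semiring $\infty$-categories is the localization of the category of bipermutative relative categories at the DK-equivalences. The $\infty$-categories of $E_\infty$-semiring spaces and of connective $E_\infty$-ring spectra are localizations of the category of bipermutative categories.
\end{thm}

Mandell's inverse $K$-theory functor is known to respect multiplicative structures \cite{JY22,Yau24}, but we know of no earlier equivalence of homotopy theories of this kind, even for spaces.

Some algebraic theories cannot be used as they stand. For instance, a group object in categories is a groupoid, so its classifying space is a $1$-type. The next result says that such failures are always a fault of the presentation of the theory.

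\begin{thm}[Theorem \ref{thm:lawvere}]\label{intro:lawvere}
For every many-sorted Lawvere $\infty$-theory $\LL$, there is a Lawvere theory $\TT$ enriched in categories, whose hom-categories have the mapping spaces of $\LL$ as classifying spaces, such that
\[
\Alg_\TT(\Rel)[\DK^{-1}]\xrightarrow{\simeq}\Fun^\times(\LL,\Cati).
\]
\end{thm}

Finally, Arakawa \cite[Remark 0.2]{Ara25} asks whether every monoidal $\infty$-category is a localization of a monoidal relative \emph{poset}.

\begin{thm}[Proposition \ref{prop:obstruction} and Theorem \ref{thm:poset}]\label{intro:poset}
If a monoidal $\infty$-category is a localization of a monoidal relative poset, then every automorphism of its unit is homotopic to the identity. Hence the answer is no. On the other hand, relative partially ordered semigroups model nonunital monoidal $\infty$-categories.
\end{thm}

\begin{rem}
Theorems \ref{intro:operad}--\ref{intro:lawvere} follow from one result (Theorem \ref{thm:main}) about a class of theories that we call familial. Outside the case of operads, we prove only that this condition is sufficient; we do not classify the theories whose strict algebras have the right homotopy theory.
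\end{rem}

Here is the idea of the proof. An algebra in $\infty$-categories is a sifted colimit of free algebras, and free algebras are easy to present strictly. So the task is to compute sifted homotopy colimits inside the category of strict algebras. We do this with a bar construction modeled on the homotopy colimits of Thomason \cite{Tho82} and Fiedorowicz--Stelzer--Vogt \cite{FSV13}. We compare it with the Grothendieck construction by an adjunction, in the manner of Lack's coherence theorem \cite{Lac02}. The new point is that, when the indexing category has finite coproducts, this adjunction exists for every familial theory, however its equations duplicate or discard variables. The rigidification theorem of Badzioch and Bergner \cite{Bad02,Ber06} then makes the resolutions functorial. We do not use the main results of \cite{Ara25} or \cite{Man10}.

\subsection*{Outline of the Paper}
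Section \ref{sec:hocolim} constructs the homotopy colimit, and Section \ref{sec:main} proves the main result. Theorems \ref{intro:operad}--\ref{intro:lawvere} are deduced in Section \ref{sec:appl}, and Theorem \ref{intro:poset} in Section \ref{sec:poset}. Appendix \ref{sec:app} proves the facts about colimits of relative categories that are used along the way.

\subsection*{Notation and Conventions}

\begin{convention}
Our references for $\infty$-categories are \cite{HTT,HA}. We write $\Spc$ for the $\infty$-category of spaces, $\B$ for the classifying space, and $\Fun^\times$ for functors preserving finite products.
\end{convention}

\begin{defn}\label{def:surj}
A functor of $\infty$-categories is a \textbf{surjective localization} if it is the localization at the morphisms it inverts, and every arrow of its target is equivalent to the image of an arrow. Examples are functors with a fully faithful right adjoint, and the localization of a model category. If $F$ is a surjective localization, then $G$ is one if and only if $GF$ is one; this is immediate from the universal property.
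\end{defn}

\begin{convention}
The category $\Rel$ of small relative categories is cocomplete and cartesian closed. Colimits are formed on underlying categories, with weak equivalences generated by the images of the given ones. The weak equivalences of the internal hom are the natural weak equivalences. A relative category is \textbf{maximal} if all its morphisms are weak equivalences, and $C^\sharp$ is the maximal relative category on $C$. In an undecorated category or $\infty$-category, only the invertible morphisms are weak equivalences. The functor $L$ preserves finite products \cite[Proposition 4.1.7.2]{HA}.

A \textbf{homotopy equivalence} is a relative functor that is invertible up to zig-zags of natural weak equivalences; it is a DK-equivalence. A \textbf{relative adjunction} is an adjunction whose bijection of hom-sets preserves and reflects weak equivalences. Its two functors are relative, and its unit and counit are natural weak equivalences.
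\end{convention}

\begin{notation}
We fix a set $S$ of sorts. Constructions on objects of $\Rel^S$ and $\Cati^S$ are performed in each sort. Let $\FF$ be the category of finite lists $I=(s_1,\dots,s_n)$ in $S$ and sort-preserving functions. We regard a list as a discrete object of $\Rel^S$, and put $C^I=\prod_iC_{s_i}$.
\end{notation}

\begin{defn}
For a functor $C\colon J\to\Rel$, the \textbf{Grothendieck construction} $\int_JC$ has objects $(j,c)$ with $c\in C_j$. A morphism $(j,c)\to(j',c')$ consists of $\phi\colon j\to j'$ and $f\colon\phi c\to c'$, and is a weak equivalence if $f$ is. Relative functors $\int_JC\to Z$ correspond to \textbf{weak cocones}: relative functors $g_j\colon C_j\to Z$ with natural weak equivalences $g_j\Rightarrow g_{j'}\circ C(\phi)$ compatible with identities and composition.
\end{defn}

\section{Variations of Thomason's Homotopy Colimit}\label{sec:hocolim}

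Given a diagram $A$ of algebras over a theory $\TT$, indexed by a small category $J$, we will build an algebra $D(J,A)$ and a relative functor $\iota\colon\int_JA\to D(J,A)$ (Construction \ref{const:D}). The aim of this section is the following result.

\begin{thm}\label{thm:hocolim}
If $\TT$ is familial and $J$ has finite coproducts, then $\iota$ is a DK-equivalence.
\end{thm}

\subsection{Familial Theories}

\begin{defn}
A \textbf{theory} $\TT$ is an $S$-sorted Lawvere theory enriched in $\Rel$. It consists of relative categories $\TT(I,s)$, for $I\in\FF$ and $s\in S$, with projections and strictly associative and unital substitution functors. We view it as an enriched category on the objects of $\FF$, with $\TT(I,I')=\prod_i\TT(I,s'_i)$. It is \textbf{maximal} if each $\TT(I,s)$ is.

An \textbf{algebra} is an object $A\in\Rel^S$ with relative functors $\TT(I,s)\times A^I\to A_s$ compatible with projections and substitution. Algebras and strict maps form a category $\Alg_\TT(\Rel)$. It is the category of algebras of the enriched monad $(T,\mu,\eta)$ given by
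\[
(TC)_s=\int^{I\in\FF}\TT(I,s)\times C^I.
\]
Forgetting weak equivalences, we define $\Alg_\TT(\Cat)$ in the same way.
\end{defn}

\begin{defn}
Let $\E\in\Rel^S$ be equipped with functors $\E_s\to\FF$, written $e\mapsto|e|$. For $C\in\Rel^S$, let $\E[C]$ have as objects the pairs $(e,(c_i))$ with $e\in\E$ and $(c_i)\in C^{|e|}$. A morphism $(e,(c_i))\to(e',(c'_i))$ consists of $f\colon e\to e'$ and morphisms $c_i\to c'_{f(i)}$. It is a weak equivalence if all of these are.

A theory is \textbf{familial} if, for some $\E$, there is an enriched natural transformation $\theta\colon\E[-]\to T$ whose components are equivalences of categories that reflect weak equivalences.
\end{defn}

The functors $\E[-]$ are relative versions of Kelly's clubs \cite{Kel74}, and the name is borrowed from Weber \cite{Web07}. The definition concerns only the functor $T$, and places no condition on $\mu$.

\begin{example}\label{ex:operad}
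Let $O$ be an $S$-colored operad in $\Rel$, and put $O(n)_s=\coprod O(s_1,\dots,s_n;s)$. We call $O$ \textbf{$\Sigma$-free} if $\Sigma_n$ acts freely on the objects of $O(n)_s$ for all $n$ and $s$. The $O$-algebras are the algebras of a theory with
\[
(TC)_s=\coprod_n\Bigl(\coprod_{s_1,\dots,s_n}O(s_1,\dots,s_n;s)\times C_{s_1}\times\dots\times C_{s_n}\Bigr)/\Sigma_n.
\]
If $O$ is $\Sigma$-free, this theory is familial. Take $\E_s=\coprod_nO(n)_s/\Sigma_n$, choose a representative of each orbit, and let $|e|$ be its list of inputs. A morphism of orbits $[o]\to[o']$ is uniquely represented by a permutation $\pi$ and a morphism $o\pi\to o'$, and $\pi$ gives the bijection of inputs. Then $T\cong\E[-]$.
\end{example}

\subsection{The Functor \texorpdfstring{$D$}{D}}

\begin{construction}
Let $C\colon J\to\Rel^S$ be a functor. Being enriched, $T$ carries the universal weak cocone on $C$ to a weak cocone on $TC$. This defines a relative functor
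\[
\kappa_C\colon\textstyle\int_JTC\to T\int_JC,
\]
natural in $C$. Since $\eta$ and $\mu$ are enriched natural, we have
\begin{equation}\label{eq:kappa}
\textstyle\kappa_C\circ\int\eta=\eta,\qquad\kappa_C\circ\int\mu=\mu\circ T\kappa_C\circ\kappa_{TC}.
\end{equation}
Thus $\mu\circ T\kappa$ makes $T\int_J$ a right $T$-module, and $\kappa\colon\int_JT\to T\int_J$ is a map of right $T$-modules.
\end{construction}

\begin{construction}\label{const:D}
For $A\colon J\to\Alg_\TT(\Rel)$, form the two-sided bar construction
\[
Y_k=\textstyle T\int_JT^kA.
\]
We number the faces from the right. Thus $d_0$ is induced by the action $TA\to A$, the inner faces are induced by $\mu$, and $d_k=\mu\circ T\kappa$. This is a simplicial algebra. The realization of Lemma \ref{lem:real} preserves finite products and constant objects, so
\[
D(J,A)=|Y_\bullet|
\]
is an algebra. Let $\iota$ be the composite of $\eta\colon\int_JA\to Y_0$ with $Y_0\to|Y_\bullet|$.

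Both $D$ and $\iota$ are strictly functorial for functors $J\to J'$ over $\Alg_\TT(\Rel)$. A cocone of algebra maps $A_j\to A'$ gives an augmentation $Y_0\to TA'\to A'$, and hence an algebra map $D(J,A)\to A'$. Its composite with $\iota$ is the functor $\int_JA\to A'$ determined by the cocone.
\end{construction}

\subsection{Proof of Theorem \ref{thm:hocolim}}

We need two lemmas. By a \textbf{universal arrow} for a functor $\kappa$ we mean an initial object $y\to\kappa x$ of the comma category $y\downarrow\kappa$.

\begin{lem}\label{lem:adjoint}
Suppose that $\TT$ is familial and $J$ has finite coproducts. Then each $\kappa_C$ is the right adjoint in a relative adjunction. For each map $h\colon C\to C'$ of diagrams, $T\int_Jh$ carries universal arrows for $\kappa_C$ to universal arrows for $\kappa_{C'}$.
\end{lem}

\begin{proof}
The transformation $\theta$ commutes with $\kappa$, and both $\theta$ and $\int_J\theta$ are equivalences that preserve and reflect weak equivalences. So we may replace $T$ by $\E[-]$. Then $\kappa(j,(e,(c_i)))=(e,((j,c_i)))$. For $y=(e,((j_i,c_i)))$, put
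\[
\lambda y=\Bigl(\coprod_{i\in|e|}j_i,\ (e,(\mathrm{in}_ic_i))\Bigr),
\]
where the $\mathrm{in}_i$ are the coproduct inclusions. Let $x=(j,(e',(c'_i)))$. A morphism $\lambda y\to x$ and a morphism $y\to\kappa x$ consist of the same data: a morphism $f\colon e\to e'$, morphisms $\phi_i\colon j_i\to j$, and morphisms $\phi_ic_i\to c'_{f(i)}$. In both cases it is a weak equivalence exactly when $f$ and the last morphisms are. This gives the relative adjunction. The unit at $y$ consists of the $\mathrm{in}_i$ and identities, and $h$ preserves arrows of this form.
\end{proof}

\begin{lem}\label{lem:codescent}
Let $\kappa\colon X_\bullet\to Y_\bullet$ be a map of simplicial relative categories. Suppose that each $\kappa_k$ is the right adjoint in a relative adjunction, and that the last vertex functors $Y_k\to Y_0$ preserve universal arrows. Then $|\kappa|\colon|X_\bullet|\to|Y_\bullet|$ is a homotopy equivalence.
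\end{lem}

\begin{proof}
Write $\lambda$, $u$, $v$ for the left adjoint, unit, and counit in each degree. For a simplicial operator $\alpha$, let $m_\alpha(y)\colon\lambda\alpha^*y\to\alpha^*\lambda y$ be the adjunct of $\alpha^*u_y$. These mates are natural weak equivalences, $m_\id$ is the identity, and
\begin{align}
\kappa m_\alpha(y)\circ u_{\alpha^*y}&=\alpha^*u_y,\label{eq:m1}\\
\alpha^*v_x\circ m_\alpha(\kappa x)&=v_{\alpha^*x},\label{eq:m2}\\
\alpha'^*m_\alpha(y)\circ m_{\alpha'}(\alpha^*y)&=m_{\alpha\alpha'}(y).\label{eq:m3}
\end{align}
We indicate vertices and edges of a simplex by subscripts, as in $z_a$ and $z_{ab}$, and write $m_a$ and $m_{ab}$ for the corresponding mates. By hypothesis, $m_k(z)$ is invertible for $z\in Y_k$.

Let $(g,\beta)$ and $(g',\beta')$ be the universal pairs for $|X_\bullet|$ and $|Y_\bullet|$ (Lemma \ref{lem:real}). For $y\in Y_1$, define a natural weak equivalence $\gamma_y\colon g\lambda y_0\to g\lambda y_1$ by
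\[
gm_1(y)\circ\gamma_y=\beta_{\lambda y}\circ gm_0(y).
\]
Let $z\in Y_k$ and $a\le b$. Combining this equation for $y=z_{ab}$ with \eqref{eq:m3} and the naturality of $\beta$ at $m_{ab}(z)$, we get
\[
gm_b(z)\circ\gamma_{z_{ab}}=\beta_{(\lambda z)_{ab}}\circ gm_a(z).
\]
For $k=0$, this says that $\gamma$ is the identity on degenerate edges. For $k=2$, it gives
\[
gm_2(z)\circ\gamma_{z_{12}}\circ\gamma_{z_{01}}
=\beta_{(\lambda z)_{12}}\circ\beta_{(\lambda z)_{01}}\circ gm_0(z)
=gm_2(z)\circ\gamma_{z_{02}},
\]
and we may cancel $gm_2(z)$. So $(g\lambda,\gamma)$ defines a relative functor $\bar\lambda\colon|Y_\bullet|\to|X_\bullet|$.

We claim that $g'u$ and $gv$ are natural weak equivalences $\id\Rightarrow|\kappa|\bar\lambda$ and $\bar\lambda|\kappa|\Rightarrow\id$. Only naturality with respect to $\beta'$ and $\beta$ needs checking. For $y\in Y_1$, equation \eqref{eq:m1} and the naturality of $\beta'$ give
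\begin{align*}
g'\kappa m_1(y)\circ|\kappa|(\gamma_y)\circ g'u_{y_0}
&=\beta'_{\kappa\lambda y}\circ g'((u_y)_0)=g'((u_y)_1)\circ\beta'_y\\
&=g'\kappa m_1(y)\circ g'u_{y_1}\circ\beta'_y,
\end{align*}
and we cancel the isomorphism $g'\kappa m_1(y)$. For $x\in X_1$, equation \eqref{eq:m2} and the naturality of $\beta$ give
\[
gv_{x_1}\circ\gamma_{\kappa x}=g((v_x)_1)\circ\beta_{\lambda\kappa x}\circ gm_0(\kappa x)=\beta_x\circ gv_{x_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hocolim}]
Let $X_k=\int_JT^{k+1}A$ be the bar construction for the right module $\int_JT$. The augmentation $T^{\bullet+1}A\to A$ is split in $\Fun(J,\Rel^S)$, so $X_\bullet\to\int_JA$ is a simplicial homotopy equivalence. By Lemma \ref{lem:real}, its section $\int_JA\to|X_\bullet|$ induced by $\eta$ is a homotopy equivalence. By \eqref{eq:kappa}, $\kappa$ is a simplicial map $X_\bullet\to Y_\bullet$, and $\iota$ is the composite of this section with $|\kappa|$. The last vertex functor of $Y_k$ is obtained by applying $T\int_J$ to the iterated action $T^kA\to A$. Lemmas \ref{lem:adjoint} and \ref{lem:codescent} therefore show that $|\kappa|$ is a homotopy equivalence.
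\end{proof}

\section{Main Result}\label{sec:main}

We state the main theorem as a recognition principle, so that it can be applied to any definition of algebras in $\Cati$.

\begin{thm}\label{thm:main}
Let $\TT$ be a familial theory and $\X$ a locally small $\infty$-category with sifted colimits. Suppose we are given functors
\[
\Alg_\TT(\Rel)\xrightarrow{\ell}\X\xrightarrow{U}\Cati^S
\]
and an equivalence $U\ell\simeq L$, such that:
\begin{enumerate}
\item The functor $U$ is conservative and preserves sifted colimits.
\item For all $C\in\Rel^S$ and $X\in\X$, the map $L\eta\colon LC\to U\ell TC$ induces an equivalence $\Map(\ell TC,X)\simeq\Map(LC,UX)$.
\end{enumerate}
Then $\ell$ is a surjective localization. In particular, it induces an equivalence
\[
\Alg_\TT(\Rel)[\DK^{-1}]\xrightarrow{\simeq}\X.
\]
\end{thm}

\begin{proof}
Write $[k]_s$ for the category $[k]$ placed in sort $s$. Let $\K\subset\Alg_\TT(\Rel)$ be a small full subcategory representing the finite coproducts of the algebras $T[k]_s$ and $T[1]^\sharp_s$. Let $\mathbf M$ be the ordinary category of functors $\K^\op\to\mathsf{sSet}$ that preserve finite products.

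\emph{Step 1: $\X$ is a localization of $\mathbf M$.} By \cite[Proposition 5.5.8.15]{HTT}, $\ell|\K$ extends to a functor $\ell_!\colon\mathcal P_\Sigma(\K)\to\X$ preserving sifted colimits. By (2), $\ell|\K$ preserves finite coproducts, so $\ell_!$ has the right adjoint $\ell^*X=\Map(\ell(-),X)$. The counit at $X$ is the map $\colim\ell P\to X$, the colimit being taken over the sifted $\infty$-category $\K_{/\ell^*X}$. Since $\ell^*X$ is the colimit of the corresponding representables, (2) gives
\[
\colim N_kP_s=\colim\Hom(T[k]_s,P)\simeq(\ell^*X)(T[k]_s)\simeq\Map([k],(UX)_s).
\]
By Lemma \ref{lem:colim}, $\colim LP\to UX$ is an equivalence. By (1), so is the counit. Hence $\ell^*$ is fully faithful.

The rigidification theorem \cite[Corollary 5.5.9.3]{HTT} says that $\mathbf M$, with objectwise weak equivalences, is a simplicial model category presenting $\mathcal P_\Sigma(\K)$. So the composite $\Phi\colon\mathbf M\to\mathcal P_\Sigma(\K)\to\X$ is a surjective localization.

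\emph{Step 2: A functorial resolution.} Let $\mathcal Q\subset\mathsf{sSet}$ be the full subcategory of finite products of simplices. For $Y\in\mathbf M$, let $J_Y$ be the category of triples $(P,Q,y)$ with $P\in\K$, $Q\in\mathcal Q$, and $y\colon Q\to Y(P)$. A morphism $(P,Q,y)\to(P',Q',y')$ consists of $\phi\colon P\to P'$ and $\alpha\colon Q'\to Q$ with $y\alpha=\phi^*y'$. This category has finite coproducts, given by $(P\amalg P',Q\times Q',y\times y')$. In particular it is sifted. We claim that there is an equivalence
\begin{equation}\label{eq:res}
\colim_{(P,Q,y)\in J_Y}\Hom(P_0,P)\simeq Y(P_0),
\end{equation}
natural in $P_0\in\K$ and $Y$.

The left side is $\B(P_0\downarrow J_Y)$. The natural functor
\[
P_0\downarrow J_Y\to(\mathcal Q_{/Y(P_0)})^\op,\qquad(\psi\colon P_0\to P,Q,y)\mapsto(Q,\psi^*y),
\]
has the left adjoint $(Q,z)\mapsto(\id,Q,z)$, so it is a weak homotopy equivalence. Moreover, $\B(\mathcal Q_{/Z})\simeq Z$ naturally in a simplicial set $Z$. Indeed, $\mathcal Q$ contains the simplices, so $Z$ is in each degree the homotopy colimit of the objects $Q\in\mathcal Q_{/Z}$, and these are contractible. This proves \eqref{eq:res}. Applying $\ell_!$, we obtain a natural equivalence $\Phi Y\simeq\colim_{J_Y}\ell P$.

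\emph{Step 3: $D$ computes colimits.} Let $J$ have finite coproducts, and let $A\colon J\to\Alg_\TT(\Rel)$. Consider the algebra maps
\[
A_j\leftarrow D(J_{/j},A)\to D(J,A).
\]
Each $J_{/j}$ also has finite coproducts. So Theorem \ref{thm:hocolim} identifies these maps, up to DK-equivalence, with those of Corollary \ref{cor:groth}. By (1), we get equivalences
\[
\colim_J\ell A\xleftarrow{\simeq}\colim_{j\in J}\ell D(J_{/j},A)\xrightarrow{\simeq}\ell D(J,A).
\]
They are natural in $(J,A)$, because the maps above are strictly functorial in $(J,A,j)$. They are also compatible with the maps to $\ell A'$ given by a cocone $A\to A'$.

Define $R\colon\mathbf M\to\Alg_\TT(\Rel)$ by applying $D$ to the projection $J_Y\to\K$. Steps 2 and 3 give $\ell R\simeq\Phi$.

\emph{Step 4: Every algebra is resolved by $R$.} For an algebra $A$, let $\nu A=\Hom(-,A)$, a discrete object of $\mathbf M$. As each $Q$ is connected, an object of $J_{\nu A}$ determines a map $P\to A$. These form a cocone, so we have a natural map $R\nu A\to A$. By Step 3, it is a DK-equivalence provided that $\colim_{J_{\nu A}}LP\to LA$ is an equivalence. This follows from Lemma \ref{lem:colim}. The condition on nerves is \eqref{eq:res} for $P_0=T[k]_s$, and every weak equivalence of $A$ lifts to some $T[1]^\sharp_s$.

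\emph{Step 5: Conclusion.} Let $q$ be the localization of $\Alg_\TT(\Rel)$ at the DK-equivalences. By (1), these are exactly the maps inverted by $\ell$; write $\ell\simeq\bar\ell q$. As $\ell R\simeq\Phi$, the functor $qR$ inverts every map that $\Phi$ inverts, so $qR\simeq\bar R\Phi$ for some $\bar R$. Then $\bar\ell\bar R\Phi\simeq\Phi$, whence $\bar\ell\bar R\simeq\id$. By Step 4,
\[
\bar R\bar\ell q\simeq\bar R\ell R\nu\simeq\bar R\Phi\nu\simeq qR\nu\simeq q,
\]
whence $\bar R\bar\ell\simeq\id$. Surjectivity on arrows follows from that of $\Phi\simeq\ell R$.
\end{proof}

For maximal theories there is a canonical choice of $\X$. Let $L\TT$ denote the $\infty$-category with mapping spaces $\B\TT(I,I')$. Since $L$ preserves finite products, an algebra $A$ gives a product-preserving functor $\ell A\colon L\TT\to\Cati$, $I\mapsto(LA)^I$.

\begin{cor}\label{cor:maximal}
If $\TT$ is maximal and familial, then the functors
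\[
\ell\colon\Alg_\TT(\Rel)\to\Fun^\times(L\TT,\Cati),\qquad\B\colon\Alg_\TT(\Cat)\to\Fun^\times(L\TT,\Spc)
\]
are surjective localizations. They invert exactly the DK-equivalences and the weak homotopy equivalences, respectively.
\end{cor}

\begin{proof}
Let $U$ be evaluation at the sorts. Condition (1) of Theorem \ref{thm:main} holds because finite products commute with sifted colimits in $\Cati$.

For (2), let $X\in\Cati^S$, and let $-\otimes X\colon\Fun(\FF,\Spc)\to\Cati$ be the colimit-preserving functor with $\Hom(I,-)\otimes X=X^I$. It preserves finite products, since it does so on corepresentables and $\Cati$ is cartesian closed. The left Kan extension of $X^{(-)}$ along $\FF^\op\to L\TT$ is $I'\mapsto L\TT(-,I')\otimes X$. This functor therefore preserves finite products, and is the free model on $X$.

Now let $G\colon\Rel^S\to\Rel$ be an enriched functor with each $G(I)$ maximal. The functors $G(I)\times C^I\to G(C)$ induce a map
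\[
(LG|\FF)\otimes LC\to LG(C),
\]
natural in $G$. We must show that it is an equivalence for $G=T(-)_s$, or equivalently for $G=\E_s[-]$. It is one for $G=(-)^I$, by the definition of $\otimes$. Every morphism of $\E$ lifts to some $\E[I]$, so $\E$ is maximal. Hence $\E_s[C]$ is the contravariant Grothendieck construction of $e\mapsto C^{|e|}$. The dual of Corollary \ref{cor:groth} gives enriched natural transformations
\[
(-)^{|e|}\leftarrow(\E_s)_{e/}[-]\to\E_s[-].
\]
After applying $L$, the first is an equivalence and the second is a colimit cocone over $e\in\E_s^\op$. This proves (2), and so the claim about $\ell$.

The classifying space functor $\Cati\to\Spc$ preserves finite products, so it induces a reflection onto $\Fun^\times(L\TT,\Spc)$. The composite of $\ell$ with this reflection is equivalent to the forgetful functor $\Alg_\TT(\Rel)\to\Alg_\TT(\Cat)$ followed by $\B$. The forgetful functor has the fully faithful right adjoint $(-)^\sharp$. The claim about $\B$ now follows from Definition \ref{def:surj}.
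\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Operads}

\begin{recollection}\label{rec:operad}
Let $O$ be an $S$-colored operad in $\Rel$. Then $LO$ is an $\infty$-operad enriched in $\Cati$, and $L$ induces a functor
\[
\ell\colon\Alg_O(\Rel)\to\Alg_{LO}(\Cati).
\]
Here algebras are taken in the sense of \cite{Hau19}. The forgetful functor to $\Cati^S$ is conservative and preserves sifted colimits. Its left adjoint is given by the formula of Example \ref{ex:operad} for $LO$, with homotopy orbits in place of orbits. If $O$ is maximal, then $LO$ is an ordinary $\infty$-operad, and one may use Lurie's $\infty$-category of $LO$-monoidal $\infty$-categories instead; it has the same properties \cite[\S\S3.1.3, 3.2.2, 3.2.3]{HA}.
\end{recollection}

\begin{thm}\label{thm:operad}
The following conditions are equivalent:
\begin{enumerate}
\item The operad $O$ is $\Sigma$-free.
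\item The functor $\ell$ induces an equivalence $\Alg_O(\Rel)[\DK^{-1}]\simeq\Alg_{LO}(\Cati)$.
\item The functor $\ell$ is essentially surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). If a group $G$ acts freely on a relative category $Z$, then $N(Z/G)=(NZ)/G$, with $G$ acting freely in each degree. So $(LZ)_{hG}\simeq L(Z/G)$ by Lemma \ref{lem:colim}. It follows that $\ell TC$ is the free $LO$-algebra on $LC$. Now (2) follows from Example \ref{ex:operad} and Theorem \ref{thm:main}. Clearly (2) implies (3).

Assume (3). Let $X$ be the free $LO$-algebra on one object of each color, so that $X_s=\coprod_n(LO(n)_s)_{h\Sigma_n}$. Choose an equivalence $X\simeq\ell A$. The generators correspond to objects of $LA$, which we represent by objects $a_s\in A_s$. On the $n$th summand, the equivalence $X_s\to LA_s$ is then induced by the strictly $\Sigma_n$-invariant functor
\[
O(n)_s\to A_s,\qquad o\mapsto o(a_{s_1},\dots,a_{s_n}).
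\]
If $H\subset\Sigma_n$ fixes an object $o$, the map $\B H=\{o\}_{hH}\to X_s\simeq LA_s$ is therefore equivalent to a constant map. But the composite $\B H\to X_s\to\coprod_n\B\Sigma_n$ is induced by the inclusion of $H$. So $H$ is trivial, which proves (1).
\end{proof}

\begin{example}
The Barratt--Eccles operad gives the case of permutative relative categories, to which \cite[Theorem 2.2]{Ara25} is reduced by strictification. The operads for braided strict monoidal categories and for $n$-fold monoidal categories are $\Sigma$-free, and their classifying spaces are $E_2$- and $E_n$-operads \cite{BFSV03,FSV13}. Give them the maximal structure; in the second case this requires the interchange maps of an algebra to be weak equivalences. We obtain models of $E_2$- and $E_n$-monoidal $\infty$-categories. Operads that are not maximal cover structures whose constraints stay noninvertible after localization.
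\end{example}

\subsection{Bipermutative Categories}

Bipermutative categories \cite[Chapter VI]{May77} are the algebras of a one-sorted theory $\TT_{\mathrm{bp}}$ enriched in groupoids. Its algebras in $\Rel$ are the \textbf{bipermutative relative categories}: those whose weak equivalences are stable under $\oplus$ and $\otimes$. We write $\CRig(\mathcal C)$ for the $\infty$-category of commutative algebras in $\mathrm{CMon}(\mathcal C)$, with the tensor product of \cite{GGN15}.

\begin{thm}\label{thm:rig}
Localization induces an equivalence
\[
\Alg_{\TT_{\mathrm{bp}}}(\Rel)[\DK^{-1}]\xrightarrow{\simeq}\CRig(\Cati).
\]
The classifying space functor, and its composite with group completion, are localizations
\[
\Alg_{\TT_{\mathrm{bp}}}(\Cat)\to\CRig(\Spc),\qquad\Alg_{\TT_{\mathrm{bp}}}(\Cat)\to\CAlg(\mathrm{Sp}_{\ge0}).
\]
The same holds for symmetric bimonoidal categories with invertible distributivity maps, and strict functors between them.
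\end{thm}

The proof rests on a description of the free algebras, which we extract from Laplaza's coherence theorem.

\begin{recollection}\label{rec:laplaza}
Let $\Perm C$ be the free permutative category on $C$. We think of objects of $\Perm^2C=\Perm(\Perm C)$ as formal sums of formal products. This category is bipermutative, with products of sums expanded lexicographically. It equals $\E[C]$, where $\E=\Perm^2(\ast)$ and $|e|$ is the list of letters of $e$.

A \textbf{term} is a formal expression in variables, $0$, $1$, $\oplus$, and $\otimes$. An \textbf{elementary arrow} between terms applies one structure map of a symmetric bimonoidal category, or the inverse of one other than distributivity, to a subterm. A \textbf{path} is a string of elementary arrows. Laplaza's second coherence theorem (\cite{Lap72}; see \cite[Theorem I.4.4.3]{JY24}) says the following. Suppose that two paths with the same endpoints have the same value in the distortion category $\Perm^2(\ast)$, when every variable is sent to the generator. Then they have the same value in every symmetric bimonoidal category with invertible distributivity maps.
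\end{recollection}

\begin{lem}\label{lem:rig}
Both theories in Theorem \ref{thm:rig} are familial, with $\E=\Perm^2(\ast)$.
\end{lem}

\begin{proof}
Let $\theta\colon\Perm^2C\to TC$ evaluate a formal sum of products with all brackets to the left. By Mac Lane's coherence theorem for $\oplus$ and for $\otimes$, this is a relative functor, and it is enriched natural in $C$. Let $q\colon TC\to\Perm^2C$ be the algebra map extending the inclusion of $C$. Then $q\theta=\id$, so $\theta$ is faithful and reflects weak equivalences.

Every object of $TC$ is the value of a term $t$ whose variables are objects of $C$. Choose a path $n_t$ from $t$ to a left-bracketed sum of products of variables. We take it to depend only on the shape of $t$, and to be empty if $t$ already has this form. Its value is an isomorphism, so $\theta$ is essentially surjective.

For terms $t,t'$, call a morphism $f\colon t\to t'$ of $TC$ \emph{good} if $n_{t'}fn_t^{-1}$ is in the image of $\theta$. Good morphisms are closed under composition and inversion. By the naturality of $n_t$, a morphism $t(f_1,\dots,f_r)$ with each $f_i$ in $C$ is good. Next let $f$ be an elementary arrow, and put $\pi=q(n_{t'}fn_t^{-1})$. This morphism only permutes summands and factors, so $\theta\pi$ is the value of a path. The paths $n_{t'}f$ and $(\theta\pi)n_t$ have the same value in $\Perm^2C$, hence in $\Perm^2(\ast)$, hence in $TC$ by Recollection \ref{rec:laplaza}. So $f$ is good.

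In the bipermutative case, distinct terms can have the same value. They are then joined by a zig-zag of elementary arrows whose values are identities, so goodness does not depend on the terms chosen. The morphisms considered above and the inverses of the elementary arrows generate $TC$. So every morphism is good, and $\theta$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
Let $\TT$ be either theory. By \cite[Theorem A]{CHLL24}, $\CRig(\mathcal C)\simeq\Fun^\times(\mathrm{Bispan}(\Fin),\mathcal C)$ for every cartesian closed presentable $\mathcal C$. We claim that $L\TT\simeq\mathrm{Bispan}(\Fin)$.

The skeletal category $\Fin$ of finite sets, with $\amalg$ and $\times$, is bipermutative, and is a commutative semiring category in the sense of \cite{GGN15}. So both $L\TT$ and $\mathrm{Bispan}(\Fin)$ map to the $(2,1)$-category of categories by $I\mapsto\Fin^I$. On both sides, the groupoid of maps from $I$ to a point is equivalent to $\Perm^2I$: for $\TT$ by Lemma \ref{lem:rig}, and for bispans by inspection. On both sides it is sent to $\Fun(\Fin^I,\Fin)^\simeq$ by evaluating sums of products. A sum of products is a coproduct of corepresentable functors on $\Fin^I$, so this evaluation is fully faithful by the Yoneda lemma (compare \cite{GK13}). Thus both sides are equivalent to the $(2,1)$-category of polynomial functors between the categories $\Fin^I$ and their natural isomorphisms, compatibly with sums and products. This proves the claim.

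The assertions about $\CRig(\Cati)$ and $\CRig(\Spc)$ now follow from Corollary \ref{cor:maximal}. Group completion $\CRig(\Spc)\to\CAlg(\mathrm{Sp}_{\ge0})$ has a fully faithful right adjoint \cite{GGN15}, so the last assertion follows from Definition \ref{def:surj}.
\end{proof}

\subsection{Arbitrary Lawvere Theories}

Every theory can be made familial by letting its equations that duplicate or discard variables hold only up to natural weak equivalence.

\begin{construction}
Let $\TT$ be a theory. Put $\E_s=\int_\FF\TT(-,s)$, with its projection to $\FF$, and
\[
\TT^w(I,s)=\E_s[I]=\int_{(I'\to I)\in\FF_{/I}}\TT(I',s).
\]
An object is a triple $(I',t,x)$ with $t\in\TT(I',s)$ and $x\colon I'\to I$. The $i$th projection is $((s_i),\id,i)$. To substitute objects $(I'_i,t_i,x_i)_{i\in I}$ into $(I',t,x)$, concatenate the lists $I'_{x(k)}$ for $k\in I'$, substitute the operations $t_{x(k)}$ into $t$ on these disjoint blocks of variables, and take the function with components $x_{x(k)}$. A family of morphisms with underlying functions $f$ and $f_i$ acts on the concatenation by $(k,a)\mapsto(f(k),f_{x(k)}(a))$, and on operations by substitution in $\TT$. Concatenation and substitution are strictly associative and unital, so $\TT^w$ is a theory. The assignment $(I',t,x)\mapsto x_*t$ is a map of theories $\TT^w\to\TT$.
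\end{construction}

\begin{prop}\label{prop:weak}
The theory $\TT^w$ is familial, and each $\TT^w(I,s)\to\TT(I,s)$ is a homotopy equivalence. If $\TT$ is maximal, so is $\TT^w$.
\end{prop}

\begin{proof}
The usual coend formula for the Grothendieck construction reads $\E_s[C]=\int^e(\E_s)_{/e}\times C^{|e|}$, where $(\E_s)_{/e}$ inherits its weak equivalences from $\E_s$. Since $\int^II^{|e|}\times C^I\cong C^{|e|}$, the monad of $\TT^w$ is isomorphic to $\E[-]$. The second assertion is part of Corollary \ref{cor:groth}, and the third holds by definition.
\end{proof}

\begin{thm}\label{thm:lawvere}
Let $\LL$ be an $\infty$-category with finite products, in which every object is a finite product of members of a family $(x_s)_{s\in S}$. There is a maximal familial theory $\TT$ with $L\TT\simeq\LL$. Consequently, $\Fun^\times(\LL,\Cati)$ is the localization of $\Alg_\TT(\Rel)$ at the DK-equivalences, and $\Fun^\times(\LL,\Spc)$ is the localization of $\Alg_\TT(\Cat)$ at the weak homotopy equivalences.
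\end{thm}

\begin{proof}
Present $\mathcal P(\LL)$ by an injective model category of simplicial presheaves, and choose fibrant representatives of the $x_s$. All objects are cofibrant, so the simplicial sets $\Map(x^I,x_s)$ form a simplicial Lawvere theory $\TT_\Delta$ that presents $\LL$.

The $S$-sorted Lawvere theories are themselves the algebras of a theory $\mathbb C$ with discrete hom-categories, whose sorts are the pairs $(I,s)$. The free $\mathbb C$-algebra on a family $C$ consists of terms. It is the coproduct, over planar sorted trees with leaves labeled by variables, of the product of the $C_{(I_v,s_v)}$ over the vertices $v$. So $\mathbb C$ is maximal and familial, with $\E$ discrete. By Corollary \ref{cor:maximal} and \cite[Corollary 5.5.9.3]{HTT}, $\TT_\Delta$ is joined by a zig-zag of weak equivalences of simplicial theories to the nerve of a theory $\TT_0$ enriched in categories. Take $\TT=(\TT_0^\sharp)^w$, and apply Proposition \ref{prop:weak} and Corollary \ref{cor:maximal}.
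\end{proof}

\section{Relative Posets}\label{sec:poset}

A monoidal relative poset is a partially ordered monoid with a multiplicatively closed class of weak equivalences. Its localization is subject to a strong constraint.

\begin{prop}\label{prop:obstruction}
Let $M$ be a monoidal relative poset. Every endomorphism $\gamma$ of the unit in the homotopy category of $LM$ satisfies $\gamma^{n+1}=\gamma^n$ for some $n\ge0$. In particular, the unit has no nontrivial automorphism there.
\end{prop}

\begin{proof}
The homotopy category is the ordinary localization of $M$, and is strict monoidal. Represent $\gamma$ by a zig-zag
\[
1=x_0\le y_0\ge x_1\le\dots\le y_n\ge x_{n+1}=1,
\]
with morphisms $f_i\colon x_i\to y_i$ and weak equivalences $w_i\colon x_{i+1}\to y_i$. Put $h_i=w_i^{-1}f_i$. Since $x_0=x_{n+1}=1$, both $f_0\otimes\dots\otimes f_n$ and $w_0\otimes\dots\otimes w_n$ go from $x_1\cdots x_n$ to $y_0\cdots y_n$. They are equal because $M$ is a poset. Hence $h_0\otimes\dots\otimes h_n$ is the identity.

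Let $p_i=h_{i-1}\cdots h_0\colon1\to x_i$ and $q_i=h_n\cdots h_i\colon x_i\to1$, with $p_0=q_{n+1}=\id$. On endomorphisms of the unit, the tensor product agrees with composition. Therefore
\[
\gamma^{n+1}=\bigotimes_{i=0}^nq_{i+1}h_ip_i
=(q_1\otimes\dots\otimes q_{n+1})\circ(p_0\otimes\dots\otimes p_n)
=\bigotimes_{i=1}^nq_ip_i=\gamma^n.\qedhere
\]
\end{proof}

Thus neither the monoidal groupoid $\B(\mathbb Z/2)$ nor the category of finite-dimensional rational vector spaces under $\otimes$ is a localization of a monoidal relative poset. For loop spaces, the failure is as complete as possible.

\begin{cor}
If $M$ is a partially ordered monoid, the component of $1$ in $\B M$ is contractible. So a loop space is equivalent to some $\B M$, as an $E_1$-space, if and only if it is homotopy discrete.
\end{cor}

\begin{proof}
Proposition \ref{prop:obstruction} for $M^\sharp$ gives $\pi_1(\B M,1)=0$. Let $f\colon([0,1]^n,\partial)\to(\B M,1)$ with $n\ge2$. Subdivide $[0,1]$ so finely that, for each vertex $v$ of the resulting grid, $f$ carries the closed cubes containing $v$ into the open star of a vertex $\phi(v)$ of $\B M$. On the boundary, necessarily $\phi(v)=1$. Let $Z$ be the face poset of the subdivided interval.

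For a point $p$ of a closed cell $c$, the elements $\phi(v)$ with $v\in c$ are vertices of the carrier simplex of $f(p)$. So they form a chain; let $g(c)$ be its maximum. Then $g\colon Z^n\to M$ is monotone and equals $1$ on the boundary. The point $\B g(p)$ lies in the carrier of $f(p)$, so $\B g$ is linearly homotopic to $f$ relative to the boundary. Now $g$ is a based loop in the partially ordered monoid of monotone maps $Z^{n-1}\to M$ that equal $1$ on the boundary. This loop is null-homotopic by the case $n=1$, and hence so is $f$.
\end{proof}

Without a strict unit, the obstruction disappears. A \textbf{relative partially ordered semigroup} is a relative poset with an associative multiplication that is a relative functor.

\begin{thm}\label{thm:poset}
The localization of the category of relative partially ordered semigroups at the DK-equivalences is the $\infty$-category of nonunital monoidal $\infty$-categories. In particular, every monoidal $\infty$-category is, as a nonunital one, the localization of a relative partially ordered semigroup.
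\end{thm}

Nothing is lost in the last statement, since a monoidal structure is determined by its underlying nonunital structure \cite[\S5.4.3]{HA}. The proof uses a subdivision that is compatible with products.

\begin{construction}
A \textbf{code} is a finite set of nonempty words in the alphabet $\mathbb N$, none of which is a proper prefix of another. For a relative category $C$, let $\Pi C$ be the following poset. An element is a pair $(K,x)$, where $K$ is a code equipped with a partial order having a greatest element $\top_K$, and $x\colon K\to C$ is a functor. We put $(K,x)\le(K',x')$ if $K\subset K'$, the inclusion is monotone, and $x'$ restricts to $x$.

Define $p\colon\Pi C\to C$ by $p(K,x)=x(\top_K)$, sending an inequality as above to $x'(\top_K\le\top_{K'})$. The weak equivalences of $\Pi C$ are the preimages of those of $C$.
\end{construction}

\begin{lem}\label{lem:Pi}
The functor $p$ is a DK-equivalence.
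\end{lem}

\begin{proof}
Let $V$ be the class of inequalities that $p$ sends to identities. For $\sigma\colon[k]\to C$, let $R_\sigma$ be the poset of lifts $\xi=(K_i,x_i)_{0\le i\le k}$ of $\sigma$, ordered by componentwise inequalities in $V$. We will show that $R_\sigma$ is weakly contractible, as in Hinich's criterion \cite{Hin16}. This suffices. It implies that $p$ identifies the classification diagram of $(\Pi C,V)$ with $NC$, so that $(\Pi C)[V^{-1}]\simeq C$ by Recollection \ref{rec:nerve}. It also implies that every weak equivalence of $C$ lifts.

Let $R\subset R_\sigma$ be finite, and choose distinct letters $a_0,\dots,a_k$ that occur nowhere in $R$. The codes $\{a_0<\dots<a_i\}$, with the functors given by $\sigma$, form an element $\zeta\in R_\sigma$. For $\xi\in R$, put
\[
K_i^+=K_i\amalg\{a_0<\dots<a_i\},
\]
where $w\in K_i$ lies below $a_j$ if and only if $w\le\top_{K_j}$ in $K_i$. This is a code with greatest element $a_i$. Extend $x_i$ to it along the monotone retraction $a_j\mapsto\top_{K_j}$. We obtain $\xi^+\in R_\sigma$ with $\xi\le\xi^+\ge\zeta$.

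If $\xi\le\xi'$, then $\top_{K_j}\le\top_{K'_j}$, and $x'_i$ sends this inequality to an identity. Hence $\xi^+\le\xi'^+$. So the inclusion $R\subset R_\sigma$ is null-homotopic. As $R$ was an arbitrary finite subset, $R_\sigma$ is weakly contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
The nonunital associative operad is $\Sigma$-free. By Theorem \ref{thm:operad}, it suffices to show that the inclusion of relative partially ordered semigroups among all semigroup objects of $\Rel$ is a homotopy equivalence.

For codes $K$ and $K'$, concatenation $K\times K'\to KK'$ is bijective and $KK'$ is a code; give it the product order. If $C$ is a semigroup object, then
\[
(K,x)\cdot(K',x')=(KK',x\otimes x')
\]
is an associative and monotone multiplication on $\Pi C$, and $p$ is a homomorphism. So $\Pi C$ is a relative partially ordered semigroup, functorially in $C$. By Lemma \ref{lem:Pi}, $\Pi$ is a homotopy inverse to the inclusion.
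\end{proof}

\appendix

\section{Colimits of Relative Categories}\label{sec:app}

\begin{recollection}\label{rec:nerve}
The Rezk nerve $Z\mapsto\Map([\bullet],Z)$ embeds $\Cati$ in simplicial spaces, and has a left adjoint $\Lambda$. For an ordinary category $C$, we regard its usual nerve $NC$ as a discrete simplicial space; then $\Lambda NC\simeq C$ naturally \cite{Rez01,JT07}. For a relative category $(C,W)$, the \textbf{classification diagram} has in degree $k$ the classifying space of the category of functors $[k]\to C$ and natural weak equivalences. The functor $\Lambda$ carries the map from $NC$ to this diagram to the localization $C\to C[W^{-1}]$ \cite[Theorem 3.8]{MG19}.
\end{recollection}

\begin{lem}\label{lem:colim}
Let $J$ be a small $\infty$-category and $C\colon J\to\Rel$ a functor. Let $C_j\to Z$ be a cocone of relative functors to a relative $\infty$-category. Suppose that:
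\begin{enumerate}
\item The simplicial space $\colim_JNC_j$ maps by an equivalence to the Rezk nerve of $Z$, or, for a cocone in $\Rel$, to $NZ$.
\item Every weak equivalence of $Z$ is invertible or is the image of a weak equivalence of some $C_j$.
\end{enumerate}
Then $\colim_JLC_j\to LZ$ is an equivalence.
\end{lem}

\begin{proof}
Applying $\Lambda$ to (1), we find that $Z$ is the colimit of the $C_j$ in $\Cati$. So $\Map(Z,Z')\simeq\lim_j\Map(C_j,Z')$ for every $\infty$-category $Z'$. By (2), a functor on $Z$ inverts the weak equivalences if and only if its restriction to each $C_j$ does. Hence $\Map(LZ,Z')\simeq\lim_j\Map(LC_j,Z')$.
\end{proof}

The next statement is a relative form of Thomason's homotopy colimit theorem \cite{Tho79}.

\begin{cor}\label{cor:groth}
Let $J$ be a small category and $C\colon J\to\Rel$ a functor. In the zig-zag
\[
\textstyle C_j\leftarrow\int_{J_{/j}}C\to\int_JC,
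\]
which is natural in $j$, the left map is a homotopy equivalence, and the right maps become a colimit cocone after applying $L$.
\end{cor}

\begin{proof}
The left map is $(\phi\colon j'\to j,c)\mapsto\phi c$. It is left adjoint to the inclusion of the fiber over $\id_j$, in a relative adjunction. For the right maps, consider a $k$-simplex of $\int_JC$ whose last vertex lies over $j_k$. Its lifts to $\int_{J_{/j}}C$ form the set $\Hom(j_k,j)$, and $\colim_j\Hom(j_k,j)$ is contractible. Every weak equivalence lifts, so Lemma \ref{lem:colim} applies.
\end{proof}

For a simplicial relative category $X_\bullet$, define its \textbf{realization} to be the coend $|X_\bullet|=\int^{[k]}X_k\times[k]^\sharp$ in $\Rel$. This is a relative version of the lax codescent object \cite{Lac02}.

\begin{lem}\label{lem:real}
Realization has the following properties:
\begin{enumerate}
\item A relative functor $|X_\bullet|\to Z$ amounts to a relative functor $g\colon X_0\to Z$ and a natural weak equivalence $\beta_x\colon gx_0\to gx_1$, for $x\in X_1$, such that $\beta$ is the identity on degenerate edges and $\beta_{z_{02}}=\beta_{z_{12}}\circ\beta_{z_{01}}$ for $z\in X_2$.
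\item The objects of $|X_\bullet|$ are those of $X_0$. Its morphisms are generated by those of $X_0$ and the components of the universal $\beta$.
\item It preserves finite products and constant objects, and carries simplicial homotopy equivalences to homotopy equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
A relative functor $|X_\bullet|\to Z$ is a simplicial map from $X_\bullet$ to the internal homs $Z^{[\bullet]^\sharp}$. These form the nerve of a category object in $\Rel$, which gives (1). Part (2) follows from the description of colimits of categories.

The category $[k]\times[l]$ is the colimit of its simplices, so
\[
[k]^\sharp\times[l]^\sharp\cong\int^{[m]}\Delta^k_m\times\Delta^l_m\times[m]^\sharp.
\]
As $\Rel$ is cartesian closed, the co-Yoneda lemma gives $|X_\bullet|\times|X'_\bullet|\cong|X_\bullet\times X'_\bullet|$. The claim about constant objects is clear from (1). Finally, $|X_\bullet\times\Delta^1|\cong|X_\bullet|\times[1]^\sharp$, so a simplicial homotopy realizes to a natural weak equivalence.
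\end{proof}

\end{document}
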